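\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hyp}{{}_2F_1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{A sharp stability criterion for homogeneous solutions of the stationary Navier-Stokes equations with line singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
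\maketitle

\begin{abstract}
Li and Yan proved that small $(-1)$-homogeneous axisymmetric solutions of the stationary Navier-Stokes equations with logarithmic singularities on the axis are asymptotically stable. We study solutions which behave near the axis like the source-vortex flow $(ae_\rho+\mu e_\phi)/\rho$, with no restriction on the size of $a$ and $\mu$ and no symmetry of the perturbation. The forcing on the axis is kept fixed. If
$a>-1$ and $\mu^2<(3+2a)(4+a)^2$,
we prove that this flow and all solutions near it are asymptotically stable in $L^2$ under perturbations which are small in $\dot H^{1/2}$. For all other $(a,\mu)$, every homogeneous solution with this behavior along one ray is unstable: for generic data, however small, no weak solution stays bounded in $L^2$. For a small Landau solution with a line vortex, the critical value is $|\mu|=4\sqrt3$. We also show that the theorem of Li and Yan is false without its smallness assumption.
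\end{abstract}

\section{Introduction}\label{sec_1}

The steady motion of a viscous incompressible fluid in $\R^3$ is governed by
\begin{equation}\label{NS}
 -\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dive u=0 .
\end{equation}
A solution is $(-1)$-homogeneous if $u(x)=\lambda u(\lambda x)$ for all $\lambda>0$. We write $x=(x',x_3)$, $\rho=|x'|$, and use spherical coordinates $(r,\theta,\phi)$ and cylindrical coordinates $(\rho,\phi,x_3)$ with their usual orthonormal frames. With $y=\cos\theta$, a $(-1)$-homogeneous axisymmetric solution has the form
\[
 u=\frac{U_\theta'(y)}{r}e_r+\frac{U_\theta(y)}{\rho}e_\theta+\frac{U_\phi(y)}{\rho}e_\phi ,
\]
and (\ref{NS}) becomes (see \cite{Serrin,LLY1})
\begin{equation}\label{ODE}
 \Big((1-y^2)U_\theta'+2yU_\theta+\frac12U_\theta^2\Big)'''=-\frac{2U_\phi U_\phi'}{1-y^2},\qquad (1-y^2)U_\phi''+U_\theta U_\phi'=0 .
\end{equation}

By a theorem of \v{S}ver\'ak \cite{Sverak}, the only nonzero $(-1)$-homogeneous solutions which are smooth outside the origin are those of Landau. Axisymmetric solutions which are singular on the axis were studied by L.~Li, Y.Y.~Li and Yan \cite{LLY1,LLY2,LLY3}, who constructed families with swirl and classified those without. The latter form a family $u^{c,\gamma}$, $c=(c_1,c_2,c_3)$, $\gamma^-(c)\le\gamma\le\gamma^+(c)$, determined by
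\begin{equation}\label{Ric}
 (1-y^2)U_\theta'+2yU_\theta+\frac12U_\theta^2=c_1(1-y)+c_2(1+y)+c_3(1-y^2),\qquad U_\theta(0)=\gamma .
\end{equation}
The singularity on the axis is at most logarithmic when $(c,\gamma)$ belongs to
\[
 M:=\{(c,\gamma)\mid c_1=c_2=0,\ c_3>-4,\ \gamma^-(c)<\gamma<\gamma^+(c)\},
\]
and in this case $U_\theta(\pm1)=0$. All other axisymmetric solutions, and in particular all those with swirl, are at least as singular as $1/\rho$ along a ray. They are said to be of Type 3. The model for their singularity is the exact solution
\[
 V=V^{a,\mu}:=\frac{ae_\rho+\mu e_\phi}{\rho},\qquad\text{that is,}\quad U_\theta=ay,\quad U_\phi=\mu ,
\]
a line source ($a>0$) or sink ($a<0$) combined with a line vortex of circulation $2\pi\mu$. Serrin's model of a tornado \cite{Serrin} has this singularity with $a=0$.

Karch and Pilarczyk \cite{KP} proved that small Landau solutions are asymptotically stable under $L^2$-perturbations; see also \cite{KPS}. Li and Yan \cite{LY} proved the same for $u^{c,\gamma}$ with $(c,\gamma)\in M$ small, and raised the question of the stability or instability of the remaining solutions of \cite{LLY1,LLY2,LLY3}. The question is listed again in the survey \cite{Survey}. Perturbations in $L^p$ were treated in \cite{LZZ,ZZ}. All these works assume that $u$ is small, and rely on Hardy inequalities which fail for Type 3 solutions. For a class of Type 3 solutions, Bradshaw and Palmer \cite{BP} recently proved the decay of axisymmetric perturbations satisfying suitable energy inequalities. They expect these inequalities for small solutions with a source on the axis, and they point to sinks as a possible cause of instability. In this paper we determine exactly which of the singularities $V^{a,\mu}$ are stable.

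As in \cite{KP,LY,BP}, we perturb the initial velocity and leave the forcing on the axis unchanged. The perturbation $w$ then satisfies, in the whole space,
\begin{equation}\label{PNS}
 w_t-\Delta w+\dive(u\otimes w+w\otimes u+w\otimes w)+\nabla\Pi=0,\quad \dive w=0,\quad w(0)=w_0 .
\end{equation}
Let $L^2_\sigma$ be the space of divergence free fields in $L^2(\R^3)$, and let $D(z)=\nabla z+(\nabla z)^T$. A \emph{weak solution} of (\ref{PNS}) is a field $w\in L^\infty_{loc}([0,\infty),L^2_\sigma)$, with $|u||w|\in L^1_{loc}(\R^3\times[0,\infty))$, such that
\begin{equation}\label{weak}
 (w_0,z(0))+\int_0^\infty\!\!\int_{\R^3}w\cdot\Big(z_t+\Delta z+D(z)u+\frac12D(z)w\Big)dx\,dt=0
\end{equation}
for all divergence free $z\in C_c^\infty(\R^3\times[0,\infty))$. No energy inequality is required. The energy space is
$X:=L^\infty([0,\infty),L^2_\sigma)\cap L^2([0,\infty),\dot H^1)$.

We call $u$ \emph{asymptotically stable} if there are $\epsilon,C>0$ such that, for every $w_0\in L^2_\sigma$ with $\|w_0\|_{\dot H^{1/2}}\le\epsilon$, (\ref{PNS}) has a weak solution $w\in C([0,\infty),L^2_\sigma)$ with
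\begin{equation}\label{stab}
 \sup_{t\ge0}\|w(t)\|_2\le C\|w_0\|_2,\qquad \lim_{t\to\infty}\|w(t)\|_2=0 .
\end{equation}
A statement holds for \emph{generic} $w_0$ if, for each integer $l\ge0$, it holds outside a meagre subset of $H^l\cap L^2_\sigma$. We call $u$ \emph{unstable} if, for generic $w_0$, (\ref{PNS}) has no weak solution in $L^\infty([0,\infty),L^2_\sigma)$. The two properties exclude each other.

Set $\alpha=a/2$, and for $m\in\mathbb Z$ let
\[
 \nu_m:=\sqrt{\alpha^2+m^2+i\mu m}\quad(\re\nu_m\ge0),\qquad s_m:=2+\alpha-\re\nu_m .
\]
The number $s_m$ depends only on $|m|$ and decreases strictly to $-\infty$. Define
\[
 \cS:=\{(a,\mu)\mid a>-1,\ \mu^2<(3+2a)(4+a)^2\}=\{(a,\mu)\mid a>-1,\ s_1>0\}.
\]
Since $\re\nu_1>|\alpha|$, for $(a,\mu)\in\cS$ we can choose $s$ with
\begin{equation}\label{eq_s}
 \max\{0,s_1-1\}<s<\min\{1,1+a,s_1\},\qquad s\ne s_m\ \text{ for all }m .
\end{equation}
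We use the scale invariant space $E_s:=L^{3/s}\big((0,\infty)_t\times\R_{x_3},\dot H^s(\R^2_{x'})\big)$.

\begin{thm}\label{thmS}
Let $(a,\mu)\in\cS$ and let $s$ satisfy (\ref{eq_s}). There exists $\epsilon>0$ such that every $u$ with
$|u-V^{a,\mu}|\le\epsilon/\rho$ in $\R^3$
is asymptotically stable, and the solution in (\ref{stab}) can be taken in $E_s$. If $s>s_2$, it is the only weak solution in $E_s$. If $s<s_2$, there is a nonzero weak solution in $E_s\cap C([0,\infty),L^2_\sigma)$ with $w_0=0$.
\end{thm}

One can choose $s>s_2$ exactly when $4\mu^2>(a-3)(2+a)^2$, and so whenever $a<3$. The converse of Theorem \ref{thmS} needs information on $u$ only near one ray.

\begin{thm}\label{thmI}
Let $u$ be a $(-1)$-homogeneous solution of (\ref{NS}) outside the axis. Assume that, for some $(a,\mu)\in\R^2$ and $\delta>0$,
\begin{equation}\label{eq_tan}
 |u-V^{a,\mu}|=O(\rho^{\delta-1})\quad\text{near one of the two poles of }\mathbb S^2 .
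\end{equation}
(i) If $(a,\mu)\notin\cS$, then $u$ is unstable.

\noindent(ii) If $(a,\mu)\ne(0,0)$ and $\mu^2\ge a(2+a)^2$, then for generic $w_0$ there is no weak solution of (\ref{PNS}) in $X$.
\end{thm}

Thus $V^{a,\mu}$ is asymptotically stable if $(a,\mu)\in\cS$, and unstable otherwise. Part (ii) applies to every sink and every pure vortex, however weak. It shows that Theorem \ref{thmS} cannot be proved in the energy space. For the solutions of \cite{LLY1,LLY2,LLY3} we obtain the following.

\begin{cor}\label{corA}
(i) Let $a>-1$ and $(a,\mu)\notin\partial\cS$. There exists $\delta>0$ such that every $(-1)$-homogeneous axisymmetric solution with
$\|U_\theta-ay\|_\infty+\|U_\phi-\mu\|_\infty\le\delta$
is asymptotically stable if $(a,\mu)\in\cS$, and unstable otherwise. In particular all small solutions, with or without swirl, are asymptotically stable.

\noindent(ii) Let $(c,\gamma)\in M$. The solution $u^{c,\gamma}+\mu e_\phi/\rho$ is unstable if $|\mu|\ge4\sqrt3$. It is asymptotically stable if $|\mu|<4\sqrt3$ and $|(c,\gamma)|$ is small, depending on $\mu$.

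\noindent(iii) All the extremal solutions $u^{c,\gamma^\pm(c)}$ are unstable.
\end{cor}

The theorem of Li and Yan provides, for small $(c,\gamma)\in M$, a weak solution in $X$ for every $w_0\in L^2_\sigma$. Our last result says that smallness cannot be dropped. Here the obstruction comes from the origin and not from the rays.

\begin{thm}\label{thmM}
Let $u=u^{c,\gamma}$ with $(c,\gamma)\in M$ and $c_3\le-3$. Then for generic $w_0$ there is no weak solution of (\ref{PNS}) in $X$.
\end{thm}

The set $\cS$ arises as follows. A perturbation which moves the fluid at the axis changes the force there, unless its horizontal part behaves like $\rho^{1+\alpha-\nu_1}$ and its vertical part like $\rho^a$. These powers are locally square integrable exactly when $(a,\mu)\in\cS$. The main work for Theorem \ref{thmS} is to show that no wave along the axis grows anywhere in the unbounded set $\cS$. We compute the dispersion relation of these waves in terms of hypergeometric functions and prove that it has no root in the closed right half plane.

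\begin{rmk}
The exponents $\nu_m$ are known from steady planar flows; see \cite{GHS}. The number $4\sqrt3$ appears in the work of Hillairet and Wittwer \cite{HW}, who constructed steady flows outside a disk for $|\mu|>4\sqrt3$. There fast rotation is the favorable case, since the power which is too singular at the axis decays quickly at infinity. For the stability of such exterior planar flows see \cite{Mae,Gui,Hig}. The accumulation of swirl by converging flows, which lies behind Theorem \ref{thmM}, is discussed in the physical literature \cite{SH}.
\end{rmk}

\begin{rmk}
Unlike \cite{KP,LY}, Theorem \ref{thmS} requires the perturbation to be small in a critical norm, and we do not treat large data. Theorems \ref{thmS} and \ref{thmI} concern equation (\ref{PNS}), imposed across the axis in the divergence form used in \cite{BP}. Letting the force on the axis react to the perturbation would give a different problem. For $a\ne0$, so would the convective form of the equation.
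\end{rmk}

In Section \ref{sec_F} we find special solutions of the linearized equations and compute their force. In Section \ref{sec_L} we invert the linearized operator. Theorem \ref{thmS} is proved in Section \ref{sec_S}, Theorem \ref{thmI} and Corollary \ref{corA} in Section \ref{sec_I}, and Theorem \ref{thmM} in Section \ref{sec_M}.

\section{Force of special solutions of the linearized equations}\label{sec_F}

In Sections \ref{sec_F}--\ref{sec_S} we fix $(a,\mu)\in\cS$ and $s$ as in (\ref{eq_s}). Note that $\alpha>-1/2$. We consider fields proportional to $e^{\lambda t+ikx_3}$, where
\[
 \re\lambda\ge0,\quad k\in\R,\quad(\lambda,k)\ne(0,0),\qquad q:=\sqrt{\lambda+k^2},\quad|\arg q|\le\frac\pi4,\qquad\kappa:=|k| .
\]
In this section and the next, fields are therefore maps $\R^2\to\C^3$, and $\partial_3$ means $ik$. The Leray projection $\PP$ has symbol $I-\xi\otimes\xi/|\xi|^2$, where $\xi=(\xi',k)$. A field has \emph{mode} $m$ if its cylindrical components are functions of $\rho$ times $e^{im\phi}$.

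Let $\cH$ be the space with norm $\|\rho^{-s}w\|_{L^2(\R^2)}$. We recall Hardy's inequality and its dual form (see \cite{BCD}):
\begin{equation}\label{Hardy}
 \|\rho^{-\sigma}w\|_{L^2(\R^2)}\le C\|w\|_{\dot H^\sigma(\R^2)},\qquad \|F\|_{\dot H^{\sigma-1}(\R^2)}\le C\|\rho^{1-\sigma}F\|_{L^2(\R^2)},\qquad0<\sigma<1 .
\end{equation}
Define
\[
 \cK(\lambda,k):=(\lambda-\Delta)^{-1}\PP\dive,\qquad Tw=T(\lambda,k)w:=\cK(\lambda,k)(V\otimes w+w\otimes V).
\]
The symbol of $\cK(\lambda,k)$ is bounded by $C/|\xi'|$. By (\ref{Hardy}), $T$ is bounded from $\cH$ to $\dot H^s\subset\cH$. The linearization of (\ref{PNS}) at $V$ is $(I+T)w=0$.

Outside the origin $\curl V=0$, so every field $b$ satisfies there
\begin{equation}\label{eq_id}
 V\cdot\nabla b+b\cdot\nabla V=\curl b\times V+\nabla(V\cdot b).
\end{equation}
This allows us to drop both the pressure and the divergence constraint, as in the impulse formulation of the fluid equations \cite{Os}, and to solve instead
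\begin{equation}\label{eq_b}
 (\lambda-\Delta)b+V\cdot\nabla b+b\cdot\nabla V=f\quad\text{in }\R^2\setminus\{0\}.
\end{equation}
Call $b$ \emph{admissible} if it is smooth outside the origin, $b$ and $\nabla b$ decay exponentially, and $|b|+\rho|\nabla b|=O(\rho^{s'-1})$ at the origin for some $s'>s$. Then $b\in W^{1,1}$, and $b\in\dot H^s$ by (\ref{Hardy}).

\begin{lem}\label{lemF_1}
Let $f\in C_c^\infty(\R^2\setminus\{0\})$, let $b$ be an admissible solution of (\ref{eq_b}), and write $w=\PP b=b-\nabla\chi$. Then
\begin{equation}\label{eq_F}
\begin{split}
 &(I+T)w=(\lambda-\Delta)^{-1}\PP(f+F\delta_0),\\
 &F:=\int_{\R^2}\big(q^2b-f+ikw_3V+ik(V\cdot\nabla\chi)e_3\big)dx' .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma=V\otimes w+w\otimes V+(V\cdot\nabla\chi)I$. Since $w,\nabla\chi\in\dot H^s$, we have $\rho^{1-s}\Sigma\in L^2$, so $\Sigma\in L^1_{loc}$. By (\ref{eq_id}) and (\ref{eq_b}), the distribution $\Xi=(\lambda-\Delta)b+\dive\Sigma-f$ is supported at the origin. It is a sum of locally integrable functions and first derivatives of such functions, so it contains no derivative of $\delta_0$. Thus $\Xi=F\delta_0$ for some $F\in\C^3$.

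To find $F$, test $\Xi$ with a cutoff at radius $R$. The terms with a horizontal derivative contribute $O(R^{s-1})$. If $k\ne0$, then $\chi=-\frac1{2\pi}K_0(\kappa\rho)*\dive b$ and $\nabla\chi$ decay exponentially. Letting $R\to\infty$ gives the formula for $F$. Finally, apply $(\lambda-\Delta)^{-1}\PP$ to $\Xi=F\delta_0$.
\end{proof}

We call $F$ the \emph{force} of $b$. If $b$ and $f$ have mode $m$, so does the constant field $F$. Hence $F\in\C e_3$ if $m=0$, $F\in\C(e_1\pm ie_2)$ if $m=\pm1$, and $F=0$ if $|m|\ge2$.

Equation (\ref{eq_b}) can be solved explicitly. The operator
\[
 L_n:=-\partial_\rho^2-\frac{1-a}{\rho}\partial_\rho+\frac{n^2-\alpha^2}{\rho^2}+q^2
\]
annihilates $\rho^\alpha I_n(q\rho)$ and $\rho^\alpha K_n(q\rho)$, where $I_n,K_n$ are the modified Bessel functions. In mode $m$, equation (\ref{eq_b}) reads $L_{\nu_m}b_3=f_3$ and
\begin{equation}\label{eq_sys}
 L_{\nu_m}\begin{pmatrix}b_\rho\\ b_\phi\end{pmatrix}+\frac1{\rho^2}\begin{pmatrix}1-a&2im-2\mu\\-2im&1+a\end{pmatrix}\begin{pmatrix}b_\rho\\ b_\phi\end{pmatrix}=\begin{pmatrix}f_\rho\\ f_\phi\end{pmatrix}.
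\end{equation}
The matrix has eigenvalues $1\pm2\nu_m$. For $m\ne0$ the system therefore splits into scalar equations with the operators $L_{\nu_m\pm1}$, and $(\nu_m+\alpha,im)$ is an eigenvector for $1-2\nu_m$. We obtain the following solutions of (\ref{eq_b}) with $f=0$:
\begin{align*}
 b^{(0)}&:=\rho^\alpha K_\alpha(q\rho)e_3,\\
 b^{(m)}&:=\rho^\alpha K_{\nu_m-1}(q\rho)\big((\nu_m+\alpha)e_\rho+ime_\phi\big)e^{im\phi},\qquad m\ne0 .
\end{align*}
The field $b^{(0)}$ is admissible since $s<\min\{1,1+a\}$. For $m\neq0$, $b^{(m)}$ is admissible if $s<s_m$, and in particular for $m=\pm1$. The recurrence relations for $K_n$ give
\begin{equation}\label{eq_curl}
 \curl b^{(0)}=q\rho^\alpha K_{1-\alpha}(q\rho)e_\phi,\qquad(\curl b^{(m)})_3=-imq\rho^\alpha K_{\nu_m}(q\rho)e^{im\phi}.
\end{equation}

\begin{lem}\label{lemF_2}
The forces of $b^{(0)}$, $b^{(1)}$ and $b^{(-1)}$ are not zero.
\end{lem}

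\begin{proof}
For $g=\rho^\alpha K_n(q\rho)$ put
\[
 A=\frac{\alpha+n}2,\quad B=\frac{\alpha-n}2,\quad\eta=\frac\lambda{q^2},\quad N=2^{\alpha-1}q^{-2-\alpha}\Gamma(1+A)^2\Gamma(1+B)^2 .
\]
If $k\ne0$, then $|\eta|<1$. We use the integrals \cite[6.561.16, 6.576.4]{GR}
\begin{align}
 \int_0^\infty g\rho\,d\rho&=2^\alpha q^{-2-\alpha}\Gamma(1+A)\Gamma(1+B),\label{I1}\\
 \int_0^\infty gK_0(\kappa\rho)\rho\,d\rho&=\frac N{\Gamma(2+\alpha)}\,\hyp(1+A,1+B;2+\alpha;\eta),\label{I2}\\
 \int_0^\infty gK_1(\kappa\rho)\,d\rho&=\frac{\kappa N}{2AB\,\Gamma(1+\alpha)}\,\hyp(1+A,1+B;1+\alpha;\eta).\label{I3}
\end{align}
The first two hold for $\re A,\re B>-1$, and the third for $\re A,\re B>0$.

\medskip\noindent\textbf{Mode $0$.} Here $n=\alpha$, so $A=\alpha$ and $B=0$. If $k=0$, the force is nonzero by (\ref{eq_F}) and (\ref{I1}). If $k\ne0$, then $\Delta\chi=ikg$ and
\[
 \int_{\R^2}V\cdot\nabla\chi\,dx'=-2\pi a\chi(0)=2\pi iak\int_0^\infty gK_0(\kappa\rho)\rho\,d\rho .
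\]
By (\ref{I1}), (\ref{I2}) and Euler's integral for $\hyp$,
\[
 F=2^{1+\alpha}\pi q^{-\alpha}\Gamma(1+\alpha)\Big(1-\alpha\int_0^1\frac{k^2t^\alpha\,dt}{k^2+\lambda(1-t)}\Big)e_3 .
\]
The last term in the parentheses has modulus at most $|\alpha|/(1+\alpha)$, which is less than $1$ because $\alpha>-1/2$. So $F\ne0$.

\medskip\noindent\textbf{Modes $\pm1$.} The reflection $x_2\to-x_2$ changes the signs of $m$ and $\mu$, so we may take $m=1$. Now $n=\nu_1-1$, and
\[
 \nu_1+\alpha=1+2A,\qquad a-i\mu=4B(1+A),\qquad 2\re A\ge\alpha,\qquad2\re B=s_1-1>-1 .
\]
We have $\dive b^{(1)}=d(\rho)e^{i\phi}$ with $d=(1+2A)g'+2Ag/\rho$. For $k\ne0$, write $\chi=\chi_1(\rho)e^{i\phi}$, so that $w_3=-ik\chi_1e^{i\phi}$. In the sense of distributions on $\R^2$,
\[
 (\partial_1^2+\partial_2^2-k^2)\big[(\kappa K_1(\kappa\rho)-\rho^{-1})e^{-i\phi}\big]=k^2\rho^{-1}e^{-i\phi}.
\]
Hence $k^2\int_0^\infty\chi_1d\rho=\int_0^\infty(\kappa\rho K_1(\kappa\rho)-1)\,d(\rho)\,d\rho$. Integration in $\phi$ in (\ref{eq_F}) gives $F=2\pi(1+A)\cD\,(e_1+ie_2)$, where
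\begin{equation}\label{eq_D}
 \cD=q^2\int_0^\infty g\rho\,d\rho+2B\int_0^\infty(\kappa\rho K_1(\kappa\rho)-1)\,d(\rho)\,d\rho .
\end{equation}
For $k=0$ the second term is absent, and $\cD\ne0$ by (\ref{I1}). Let $k\ne0$, and put
\[
 \beta=B(1+2A),\qquad\Psi(t)=t^{1+\alpha}\hyp(1+A,1+B;2+\alpha;\eta t),\quad0<t\le1 .
\]
By the differentiation formula and Euler's transformation,
\begin{equation}\label{eq_Psi}
 \Psi'(t)=(1+\alpha)t^\alpha\hyp(1+A,1+B;1+\alpha;\eta t)=\frac{(1+\alpha)t^\alpha}{1-\eta t}\hyp(A,B;1+\alpha;\eta t).
\end{equation}
We claim that
\begin{equation}\label{eq_disp}
 \cD=\frac{2k^2N}{\Gamma(2+\alpha)}\big(\Psi'(1)+\beta\Psi(1)\big).
\end{equation}
Regard $A,B$ as independent complex variables. Both sides of (\ref{eq_disp}) are holomorphic for $\re A,\re B>-1$, so we may assume that $\re A,\re B>0$. Then the equation $L_ng=0$ gives
\[
 q^2\int_0^\infty g\rho\,d\rho=4AB\int_0^\infty\frac g\rho\,d\rho=2B\int_0^\infty d(\rho)\,d\rho .
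\]
Since $(\kappa\rho K_1(\kappa\rho))'=-k^2\rho K_0(\kappa\rho)$, an integration by parts in (\ref{eq_D}) yields
\[
 \cD=2\beta k^2\int_0^\infty gK_0(\kappa\rho)\rho\,d\rho+4AB\kappa\int_0^\infty gK_1(\kappa\rho)\,d\rho .
\]
Now (\ref{eq_disp}) follows from (\ref{I2}), (\ref{I3}) and (\ref{eq_Psi}).

Suppose that $\cD=0$, that is, $\Psi'(1)=-\beta\Psi(1)$. By (\ref{eq_Psi}),
\[
 \big((1-\eta t)t^{-\alpha}\Psi'\big)'=AB\,\eta\,t^{-1-\alpha}\Psi .
\]
Multiply by $q^2\overline\Psi$ and integrate over $(0,1)$. As $q^2(1-\eta t)=k^2+\lambda(1-t)$, we get $k^2Q_1+\lambda Q_2=0$, where
\begin{align*}
 Q_1&=\int_0^1t^{-\alpha}|\Psi'|^2dt+\beta|\Psi(1)|^2,\\
 Q_2&=\int_0^1(1-t)t^{-\alpha}|\Psi'|^2dt+AB\int_0^1t^{-1-\alpha}|\Psi|^2dt .
\end{align*}
Write $\nu_1=\sigma+i\tau$, so that $\sigma\ge1$ and $\mu=2\sigma\tau$. Since $4AB=2\nu_1-2-i\mu$,
\[
 AB=\frac{(\sigma-1)(1-i\tau)}2,\qquad\beta=\frac{\alpha+\sigma-1}2-i\tau\Big(\sigma-\frac12\Big).
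\]
By the Cauchy--Schwarz inequality, $(1+\alpha)|\Psi(1)|^2\le\int_0^1t^{-\alpha}|\Psi'|^2dt$. Also $\re\beta\ge\alpha/2>-(1+\alpha)$. Thus $Q_1$ and $Q_2$ have positive real parts, and their imaginary parts are nonnegative multiples of $-\tau$. They lie in the same quadrant, so $\re(Q_1/Q_2)>0$. This gives $\re\lambda<0$, a contradiction.
\end{proof}

\section{Estimate of the linearized operator}\label{sec_L}

We first study the scale invariant operator $T_0:=T(0,0)$, which also maps $\cH$ to $\dot H^s$. We use the Mellin transform, in the manner of Kondrat'ev \cite{Kon}.

\begin{lem}\label{lemL_1}
$\|w\|_\cH\le C\|(I+T_0)w\|_\cH$ for all $w\in\cH$.
\end{lem}

\begin{proof}
The Fourier transform in $(\ln\rho,\phi)$ writes each cylindrical component of $w$ as a superposition of the functions $\rho^\zeta e^{im\phi}$ with $\re\zeta=s-1$. The norm of $\cH$ becomes the $L^2$ norm of the coefficients $\hat w(\zeta,m)$. Let $g=(I+T_0)w$. The vertical and horizontal components decouple.

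Outside the origin, $(-\Delta+V\cdot\nabla)w_3=-\Delta g_3$. Hence
\[
 \hat w_3=\frac{m^2-\zeta^2}{\nu_m^2-(\zeta-\alpha)^2}\,\hat g_3 .
\]
The denominator does not vanish on the line $\re\zeta=s-1$. For $m=0$ this is because $s-1<\min\{0,a\}$, and for $m\ne0$ because $s_m-1<s<1$.

For horizontal fields, replace $(w,g)$ by $(w-g,-T_0g)$. We may then assume that both are divergence free. By (\ref{eq_id}), $(-\Delta+V\cdot\nabla)\curl w=-\Delta\curl g$ outside the origin. The map $(\dive,\curl)$ acts on $(\hat w_\rho,\hat w_\phi)$ by a matrix with determinant $(\zeta+1)^2-m^2\ne0$. Therefore
\[
 \hat w=\frac{m^2-(\zeta-1)^2}{\nu_m^2-(\zeta-1-\alpha)^2}\,\hat g ,
\]
and the denominator does not vanish because $s\ne s_m$. Both quotients tend to $1$ as $|m|+|\im\zeta|\to\infty$, so they are bounded.
\end{proof}

\begin{lem}\label{lemL_2}
The operator $I+T$ has closed range in $\dot H^s$.
\end{lem}

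\begin{proof}
It suffices to show that $w_j\to0$ in $\dot H^s$ whenever $w_j\rightharpoonup0$ and $(I+T)w_j\to0$ in $\dot H^s$. By Rellich's theorem, $w_j\to0$ in $L^2_{loc}$. Since $(\lambda,k)\ne(0,0)$, the symbol of $\cK(\lambda,k)$ is bounded by $C|\xi'|^{s-1}$. So $Tw_j$ is bounded in $L^2$, and $\|1_{\rho>R}w_j\|_\cH\le CR^{-s}+o(1)$. It follows that $1_{\rho>\delta}w_j\to0$ in $\cH$ for each $\delta>0$.

The symbol of $\cK(\lambda,k)-\cK(0,0)$ is bounded by $C\min\{|\xi'|^{-1},|\xi'|^{-2}\}\le C|\xi'|^{-1-s/2}$. By (\ref{Hardy}) with $\sigma=s/2$,
\[
 \|(T-T_0)(1_{\rho<\delta}w_j)\|_{\dot H^s}\le C\|\rho^{-s/2}w_j\|_{L^2(\rho<\delta)}\le C\delta^{s/2}.
\]
Hence $(I+T_0)w_j\to0$ in $\cH$. By Lemma \ref{lemL_1}, $w_j\to0$ in $\cH$. Then $Tw_j$, and with it $w_j$, tends to $0$ in $\dot H^s$.
\end{proof}

\begin{lem}\label{lemL_3}
The operator $I+T$ maps $\dot H^s$ onto itself. Its kernel has the basis $\{\PP b^{(m)}\mid|m|\ge2,\ s_m>s\}$.
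\end{lem}

\begin{proof}
These fields are nonzero by (\ref{eq_curl}), and they lie in the kernel by Lemma \ref{lemF_1}. Conversely, let $(I+T)w=0$. Since $T$ commutes with rotations, we may assume that $w$ has mode $m$. We have $\dive w=0$, and $\omega=\curl w$ satisfies
\begin{equation}\label{eq_om}
 (\lambda-\Delta)\omega+V\cdot\nabla\omega-\omega\cdot\nabla V=0\quad\text{in }\R^2\setminus\{0\}.
\end{equation}
The fields $\curl b^{(m)}$ also satisfy (\ref{eq_om}). Since $w$ is tempered, the functions $I_n(q\rho)$ cannot occur below. Since $w\in\cH$, for $\varphi\in C_c^\infty(\R^2\setminus\{0\})$ we have
\begin{equation}\label{eq_sc}
 \langle\omega,\varphi(\cdot/\delta)\rangle=O(\delta^s)\quad\text{as }\delta\to0 .
\end{equation}

Let $m\ne0$. By (\ref{eq_om}), $\omega_3$ is a multiple of $\rho^\alpha K_{\nu_m}(q\rho)e^{im\phi}$, which has size $\rho^{s_m-2}$ at the origin. If $s_m<s$, then $\omega_3=0$ by (\ref{eq_sc}), and we set $\tilde w=w$. If $s_m>s$, we use (\ref{eq_curl}) to choose $\tilde w=w-c\,\PP b^{(m)}$ with $(\curl\tilde w)_3=0$. In both cases $\tilde\omega=\curl\tilde w$ is horizontal and divergence free, and satisfies (\ref{eq_om}) and (\ref{eq_sc}). As $x'\cdot V$ is constant,
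\[
 (\lambda-\Delta+V\cdot\nabla)(x'\cdot\tilde\omega)=0 .
\]
So $\tilde\omega_\rho$ is a multiple of $\rho^{\alpha-1}K_{\nu_m}(q\rho)e^{im\phi}$, which has size $\rho^{s_m-3}$. Since $s>s_m-1$, (\ref{eq_sc}) gives $\tilde\omega_\rho=0$. Then $\dive\tilde\omega=0$ gives $\tilde\omega_\phi=0$.

Let $m=0$. The pressure does not enter the equation for $w_\phi$, which is $L_{1+\alpha}w_\phi=0$. Its decaying solution has size $1/\rho$ at the origin, so $w_\phi=0$. Then $\omega=\omega_\phi e_\phi$, and (\ref{eq_om}) reads $L_{1-\alpha}\omega_\phi=0$. By (\ref{eq_curl}), some $\tilde w=w-c\,\PP b^{(0)}$ is curl free outside the origin.

In all cases $\curl\tilde w\in H^{-1}_{loc}$ is supported at the origin, and hence is zero. As $\dive\tilde w=0$ and $\tilde w\in\dot H^s$, we get $\tilde w=0$. If $|m|\le1$, Lemmas \ref{lemF_1} and \ref{lemF_2} show that $(I+T)\PP b^{(m)}\ne0$, so $c=0$. This identifies the kernel.

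Next let $f\in C_c^\infty(\R^2\setminus\{0\})$ have mode $m$. Solve each of the scalar equations into which (\ref{eq_b}) splits with the Green's function built from $\rho^\alpha I_n(q\rho)$ and $\rho^\alpha K_n(q\rho)$, where $\re n\ge0$. For $m=0$ the system (\ref{eq_sys}) is triangular; we first find $b_\phi=O(\rho^{1+a})$, and then $b_\rho$. The resulting $b$ decays exponentially, and $|b|+\rho|\nabla b|=O(\rho^{\min\{0,\alpha\}})$ at the origin. So $b$ is admissible. Its force is zero if $|m|\ge2$. If $|m|\le1$, by Lemma \ref{lemF_2} we can cancel the force by adding a multiple of $b^{(m)}$. Thus $(\lambda-\Delta)^{-1}\PP f$ lies in the range of $I+T$.

Any $g\in\dot H^s$ is a limit in $\cH$ of finite sums of modes in $C_c^\infty(\R^2\setminus\{0\})$. By the above and Lemma \ref{lemL_2}, $Tg$ lies in the range. So does $g=(I+T)g-Tg$.
\end{proof}

The kernel is trivial when $s>s_2$. In general, let $\ell(\lambda,k)w\in\C^{d_0}$ be the finite list of the numbers
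\[
 q^s\int_{\R^2}w\cdot\nabla^\perp(q\rho e^{-q\rho}\cos m\phi)\,dx',\qquad q^s\int_{\R^2}w\cdot\nabla^\perp(q\rho e^{-q\rho}\sin m\phi)\,dx'
\]
for $m\ge2$ with $s_m>s$. Here $\nabla^\perp=(-\partial_2,\partial_1,0)$. The list is empty if $s>s_2$.

\begin{prop}\label{propL}
The operator $\cB(\lambda,k):=(I+T,\ell):\dot H^s\to\dot H^s\times\C^{d_0}$ is invertible. Each of the families $\mathcal M=\cB$, $\mathcal M=\cB^{-1}$ and $\mathcal M=\cK:\dot H^{s-1}\to\dot H^s$ is holomorphic in $\re\lambda>0$ and satisfies
\begin{equation}\label{eq_Mar}
 \sup_{\re\lambda\ge0,\ k\ne0}\big\|(\lambda\partial_\lambda)^i(k\partial_k)^j\mathcal M(\lambda,k)\big\|<\infty,\qquad i,j\in\{0,1\}.
\end{equation}
\end{prop}

\begin{proof}
If $s_m>0$, then by \cite[6.621.3]{GR}
\[
 \int_0^\infty t^{\alpha+2}e^{-t}K_{\nu_m}(t)\,dt=\frac{\sqrt\pi\,\Gamma(\alpha+3+\nu_m)\Gamma(\alpha+3-\nu_m)}{2^{\alpha+3}\Gamma(\alpha+7/2)}\ne0 .
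\]
By (\ref{eq_curl}) and Lemma \ref{lemL_3}, $\ell$ is therefore a bijection from the kernel of $I+T$ to $\C^{d_0}$, and $\cB$ is invertible.

We have $|\lambda+|\xi|^2|\ge(|\lambda|+|\xi|^2)/\sqrt2$, and the symbol of $\PP\dive$ is homogeneous of degree one and Lipschitz. Hence $\cK$ is norm continuous for $(\lambda,k)\ne(0,0)$ and satisfies (\ref{eq_Mar}). The same holds for $\ell$, which is a bounded holomorphic function of $q$ in the sector $|\arg q|<\pi/3$. So $\cB^{-1}$ is bounded on the compact set $\{|\lambda|+k^2=1,\ \re\lambda\ge0\}$. The isometry $w\mapsto R^{1-s}w(R\,\cdot)$ of $\dot H^s$ conjugates $\cB(\lambda,k)$ to $\cB(R^2\lambda,Rk)$, so $\cB^{-1}$ is bounded everywhere. Its derivatives are estimated by $\partial\cB^{-1}=-\cB^{-1}(\partial\cB)\cB^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thmS}}\label{sec_S}

We return to functions of $(x,t)$, extended by zero for $t<0$. Write $p=3/s$, $L^{p_1}\dot H^\sigma=L^{p_1}(\R_{x_3},\dot H^\sigma(\R^2))$, and
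\[
 \cK F(t)=\int_0^te^{(t-\tau)\Delta}\PP\dive F(\tau)\,d\tau .
\]
This is the operator with symbol $\cK(\lambda,k)$. Besides $E_s$ we use spaces with the scaling of the energy:
\[
 G_\vartheta:=L^{2/\vartheta,2}\big((0,\infty),L^2\dot H^\vartheta\big)\quad(0<\vartheta\le s),\qquad G_0:=C_0\big([0,\infty),L^2(\R^3)\big).
\]
Here $L^{r,2}$ is the Lorentz space, and $C_0$ means continuous and tending to zero as $t\to\infty$.

The Marcinkiewicz multiplier theorem holds for symbols whose values are operators between Hilbert spaces \cite{SW}. Under (\ref{eq_Mar}), the symbol $\mathcal M(i\tau,k)$ thus defines a bounded operator on the Hilbert-valued spaces $L^r(\R^2_{t,x_3})$, $1<r<\infty$. By the same theorem in the variable $t$ alone and interpolation, it is also bounded on $L^{r,2}(\R_t,L^2(\R_{x_3}))$. By the Paley--Wiener theorem and density, it is causal: it preserves the property of vanishing before a given time. Proposition \ref{propL} now shows that
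\[
 \cB w=\big(w+\cK(V\otimes w+w\otimes V),\ \ell w\big)
\]
is an isomorphism from $E_s$ to $E_s\times L^p_{t,x_3}$ and from $G_s$ to $G_s\times L^{2/s,2}_tL^2_{x_3}$, with a common causal inverse. It commutes with complex conjugation. Likewise, by (\ref{Hardy}), if $|v|\le\epsilon/\rho$ then
\begin{equation}\label{eq_v}
 \|\cK(v\otimes w+w\otimes v)\|_Y\le C\epsilon\|w\|_Y,\qquad Y=E_s\ \text{ or }\ G_s .
\end{equation}

\begin{lem}\label{lemS_1}
(i) $\|e^{t\Delta}w_0\|_{E_s}\le C\|w_0\|_{\dot H^{1/2}}$, and $\|e^{t\Delta}w_0\|_{G_\vartheta}\le C\|w_0\|_2$ for $0\le\vartheta\le s$.

\noindent(ii) $\|\cK(w_1\otimes w_2)\|_{E_s}\le C\|w_1\|_{E_s}\|w_2\|_{E_s}$.

\noindent(iii) If $0<\vartheta\le s$ and $\max\{0,\vartheta+s-1\}\le\vartheta'\le\vartheta$, then
\[
 \|\cK(w_1\otimes w_2)\|_{G_{\vartheta'}}\le C\|w_1\|_{E_s}\|w_2\|_{G_\vartheta}.
\]
(iv) If $|u|\le C/\rho$ and $0\le\vartheta'<s$, then $\|\cK(u\otimes w+w\otimes u)\|_{G_{\vartheta'}}\le C\|w\|_{G_s}$.
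\end{lem}

\begin{proof}
For $1<r<\infty$ the function $t\mapsto\|e^{t\Delta}g\|_{\dot H^{2/r}(\R^3)}$ is decreasing. By Plancherel's theorem,
\begin{equation}\label{eq_Lor}
 \|e^{t\Delta}g\|^2_{L^{r,2}_t\dot H^{2/r}(\R^3)}=\int_0^\infty t^{2/r}\|e^{t\Delta}g\|^2_{\dot H^{2/r}(\R^3)}\frac{dt}t=C\|g\|_2^2 .
\end{equation}
Sobolev's inequality in $x_3$ gives
\begin{equation}\label{eq_Sob}
 \dot H^{\sigma+\frac12-\frac1{p_1}}(\R^3)\subset L^{p_1}\dot H^\sigma,\qquad\sigma\ge0,\quad2\le p_1<\infty .
\end{equation}
Part (i) follows, since $s+\frac12-\frac1p=\frac12+\frac2p$ and $L^{p,2}\subset L^p$.

By the multiplier theorem, $\PP$ is bounded on $L^{p_1}\dot H^\sigma$ for $1<p_1<\infty$. Since the heat kernel is a product, for $1<p_1\le p_2<\infty$ and $\sigma_1\le\sigma_2$ we have
\begin{equation}\label{eq_heat}
 \|e^{t\Delta}\PP\dive F\|_{L^{p_2}\dot H^{\sigma_2}}\le Ct^{-\frac12(1+\sigma_2-\sigma_1+\frac1{p_1}-\frac1{p_2})}\|F\|_{L^{p_1}\dot H^{\sigma_1}} .
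\end{equation}
In $\R^2$, multiplication maps $\dot H^s\times\dot H^\vartheta$ to $\dot H^{s+\vartheta-1}$ for $0<s,\vartheta<1$; see \cite{BCD}. In (ii) we thus have $w_1\otimes w_2\in L^{p/2}_tL^{p/2}\dot H^{2s-1}$, and (\ref{eq_heat}) gives the factor $t^{-1+1/p}$. The Hardy--Littlewood--Sobolev inequality proves (ii).

For (iii) and (iv), let $F\in L^{r,2}_tL^{p_1}\dot H^\sigma$, where
\[
 1<r<\infty,\quad1<p_1\le2,\quad\frac2r+\frac1{p_1}-\sigma=\frac32,\quad\max\{0,\sigma\}\le\vartheta'<\frac2r .
\]
We claim that $\|\cK F\|_{G_{\vartheta'}}\le C\|F\|$. If $\vartheta'>0$, then (\ref{eq_heat}) gives the factor $t^{-1+1/r-\vartheta'/2}$, and convolution with it maps $L^{r,2}$ to $L^{2/\vartheta',2}$. If $\vartheta'=0$, then $\sigma\le0$. By (\ref{eq_Sob}) and (\ref{eq_Lor}) with the dual exponents,
\[
 |(\cK F(t),g)|\le C\int_0^t\|F(\tau)\|_{L^{p_1}\dot H^\sigma}\|e^{(t-\tau)\Delta}g\|_{\dot H^{2-2/r}(\R^3)}d\tau\le C\|F\|\|g\|_2 .
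\]
Continuity and decay in $L^2$ follow by approximating $F$ with Schwartz functions which have compact support in $t$. This proves the claim. Part (iii) is the case $\frac1r=\frac1p+\frac\vartheta2$, $\frac1{p_1}=\frac1p+\frac12$, $\sigma=s+\vartheta-1$. By (\ref{Hardy}), part (iv) is the case $r=2/s$, $p_1=2$, $\sigma=s-1$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmS}}:
Let $v=u-V$, and let $h\in C_c^\infty((0,\infty)\times\R,\R^{d_0})$. Consider the equation
\begin{equation}\label{eq_fix}
 w=\cB^{-1}\big(e^{t\Delta}w_0-\cK(v\otimes w+w\otimes v+w\otimes w),\ h\big).
\end{equation}
Suppose that $\epsilon$, $\|w_0\|_{\dot H^{1/2}}$ and $\|h\|_{L^p}$ are small. By (\ref{eq_v}) and Lemma \ref{lemS_1} (i), (ii), the right side is a contraction of a small ball of $E_s$. By (\ref{eq_v}) and Lemma \ref{lemS_1} (iii) with $\vartheta=\vartheta'=s$, the iterates $w^j$ starting from $0$ satisfy
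\[
 \|w^{j+1}\|_{G_s}\le C\|w_0\|_2+C\|h\|_{L_t^{2/s,2}L^2}+\tfrac12\|w^j\|_{G_s}.
\]
So the fixed point $w$ lies in $E_s\cap G_s$. It satisfies $\ell w=h$ and
\begin{equation}\label{eq_mild}
 w=e^{t\Delta}w_0-\cK(u\otimes w+w\otimes u+w\otimes w).
\end{equation}
If $w\in G_\vartheta$ with $0<\vartheta\le s$, then (\ref{eq_mild}) and Lemma \ref{lemS_1} give $w\in G_{\vartheta'}$ for $\vartheta'=\max\{0,\vartheta+s-1\}$. After finitely many steps we reach $w\in G_0$, and $\|w\|_{G_0}\le C\|w_0\|_2$ if $h=0$. By (\ref{Hardy}), $|u||w|$ is locally integrable, and by (\ref{eq_mild}) $w$ is a weak solution. The choice $h=0$ proves (\ref{stab}).

If $s<s_2$, then $d_0>0$, and the choice $w_0=0$, $h\ne0$ gives a nonzero solution.

Finally let $s>s_2$, so that $d_0=0$. Testing with backward solutions of the heat equation shows that any weak solution in $E_s$ satisfies (\ref{eq_mild}), and hence (\ref{eq_fix}). Suppose that two such solutions $w_1,w_2$ agree up to a time $t_0\ge0$. By causality, in the norm of $E_s$ over $(t_0,t_0+\tau)$,
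\[
 \|w_1-w_2\|\le C(\epsilon+\|w_1\|+\|w_2\|)\|w_1-w_2\| .
\]
For small $\tau$, independent of $t_0$, this forces $w_1=w_2$ on that interval. Hence $w_1=w_2$.
\qed

\section{Proof of Theorem \ref{thmI} and Corollary \ref{corA}}\label{sec_I}

The instability results rest on the fact that a solution of bounded energy behaves linearly at large scales. In this section $(Y,Y_1)$ denotes either $(L^\infty([0,\infty),L^2_\sigma),\,L^2(\R^3))$ or $(X,\,H^{-1}(\R^3))$. We call $(z,f)$ a \emph{dual pair} if $z\in L^2_\sigma$, $D(z)\in L^\infty$, $f\in L^2$, and every weak solution $w\in Y$ satisfies
\begin{equation}\label{eq_pair}
 (w_0,z)+\int_0^\infty e^{-t}\Big((w,f)+\frac12(w,D(z)w)\Big)dt=0 .
\end{equation}
Complex valued $z$ and $f$ are allowed. Put
\[
 R_uz:=\Delta z+D(z)u-z .
\]
If $z$ and $\varpi$ are in $C_c^\infty(\R^3)$, $\dive z=0$ and $R_uz\in L^2$, then $(z,R_uz-\nabla\varpi)$ is a dual pair. To see this, use $\varphi(t)z(x)$ in (\ref{weak}) and let $\varphi$ tend to $e^{-t}$.

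\begin{lem}\label{lemI_1}
Let $u$ be $(-1)$-homogeneous. If there are dual pairs with $\|z_j\|_2=1$ and $\|f_j\|_{Y_1}\to0$, then for generic $w_0$ there is no weak solution of (\ref{PNS}) in $Y$.
\end{lem}

\begin{proof}
If $w\in Y$ is a weak solution, so is $Rw(Rx,R^2t)$, and its norm is $R^{-1/2}\|w\|_Y$. Apply (\ref{eq_pair}) to it. With $z_j^R=R^{-3/2}z_j(\cdot/R)$ we get
\[
 |(w_0,z_j^R)|\le C\|f_j\|_{Y_1}\|w\|_Y+R^{-1/2}\|D(z_j)\|_\infty\|w\|_Y^2 .
\]
Fix $l$, and let $\delta_j=\|f_j\|_{Y_1}+1/j$. As $R\to\infty$, $\|z_j^R\|_{H^{-l}}\to1$. Choose $R_j$ with $\|z_j^{R_j}\|_{H^{-l}}\ge1/2$ and $R_j^{-1/2}\|D(z_j)\|_\infty\le\delta_j$. The functionals $w_0\mapsto\delta_j^{-1}(w_0,z_j^{R_j})$ on $H^l\cap L^2_\sigma$ are unbounded in norm, but they are bounded at every $w_0$ which has a solution in $Y$. By the Banach--Steinhaus theorem, such $w_0$ form a meagre set.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmI}}:
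Let $z$ have compact support, with $D(z)$ bounded, and translate it a distance $h$ along the ray in (\ref{eq_tan}). On its support $|u-V|\le Ch^{-\delta}\rho^{\delta-1}$, so $\|R_uz-R_Vz\|_2\to0$ as $h\to\infty$. It is therefore enough to find compactly supported $z$ and $\varpi$ for which
\begin{equation}\label{eq_ratio}
 \|R_Vz-\nabla\varpi\|_{Y_1}/\|z\|_2
\end{equation}
is arbitrarily small, and whose translates give dual pairs. We first work in the plane, and then localize in $x_3$ with $\chi=\chi_0(x_3/H)$, where $0\ne\chi_0\in C_c^\infty(\R)$ and $H$ is large. We also use the cutoffs $\psi_j(\rho)=\psi(j^{-1}\ln\rho)$, where $\psi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$.

The hypothesis of (ii) says that $(a,\mu)\ne(0,0)$ and $s_1\le1$. Under the hypothesis of (i), either $s_1\le0$, or $-3/2<a\le-1$.

\medskip\noindent\textbf{Case 1.} Part (i) with $s_1\le0$, and part (ii).

On functions $Z(\rho)e^{-i\phi}$, the operator $\Delta+V\cdot\nabla-1$ acts as
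\[
 LZ=Z''+\frac{1+a}\rho Z'-\frac{1+i\mu}{\rho^2}Z-Z ,
\]
and $L$ annihilates $\rho^{-\alpha}I_{\nu_1}(\rho)$ and $\rho^{-\alpha}K_{\nu_1}(\rho)$. Write $[Z]=\|\nabla(Ze^{-i\phi})\|_{L^2(\R^2)}$. Take $Z_0\in C_c^\infty[0,\infty)$ equal to $\rho$ near $0$. The function $(a-i\mu)/\rho-LZ_0$ equals $\rho$ near $0$ and $(a-i\mu)/\rho$ near infinity. Given $\epsilon>0$, it is within $\epsilon$ in the norm $[\,\cdot\,]$ of some $g\in C_c^\infty(0,\infty)$. Let $Z_1$ be the solution of $LZ_1=g$ which is a multiple of $\rho^{-\alpha}I_{\nu_1}$ near $0$ and of $\rho^{-\alpha}K_{\nu_1}$ near infinity. For large $j$, the function $Z=Z_0+\psi_jZ_1$ satisfies
\[
 LZ=\frac{a-i\mu}\rho+g_1+g_2,\qquad[g_1]\le\epsilon,\qquad g_2=L(\psi_jZ_1)-\psi_jLZ_1 .
\]
For $e^{-2j}<\rho<e^{-j}$ we have $|g_2|+\rho|g_2'|\le C_\epsilon j^{-1}\rho^{-s_1}$. Elsewhere $g_2$ is zero or exponentially small. For large $j$ it follows that $[g_2]\le\epsilon$ if $s_1\le0$, and $\|g_2\|_{L^2(\R^2)}\le\epsilon$ if $s_1\le1$. Moreover $[Z]$ stays bounded below as $\epsilon\to0$, because $LZ\to(a-i\mu)/\rho\ne0$ in the sense of distributions on $(0,\infty)$.

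Let $\bar z=\nabla^\perp(Ze^{-i\phi})$. This planar field is smooth, has compact support, and equals $e=(i,1,0)$ near the origin. Since $V$ is curl free and divergence free for $\rho>0$, we have there $D(\nabla^\perp\zeta)V=\nabla^\perp(V\cdot\nabla\zeta)+\nabla(V\cdot\nabla^\perp\zeta)$ for every function $\zeta(x')$. Also $\nabla^\perp(e^{-i\phi}/\rho)=-i\nabla(e^{-i\phi}/\rho)$. Therefore
\[
 R_V\bar z=\nabla^\perp\big((g_1+g_2)e^{-i\phi}\big)+\nabla\bar\varpi,\qquad\bar\varpi=V\cdot\bar z-i(a-i\mu)\frac{e^{-i\phi}}\rho .
\]
The function $\bar\varpi$ vanishes near the origin. We cut it off at a large radius, which changes $\nabla\bar\varpi$ by at most $\epsilon$ in $L^2(\R^2)$.

Let $\Theta\in C_c^\infty(\R^2)$ be a horizontal field equal to $-\frac13(e\cdot x)\rho e_\phi$ near the origin. Set
\[
 z=\chi\bar z+\curl(\chi'\Theta),\qquad\varpi=\chi\bar\varpi .
\]
Then $z\in C_c^\infty(\R^3)$ is divergence free. Near the axis $z=\chi e-\chi'(e\cdot x)e_3+O(\rho^2)$, so $D(z)$ vanishes on the axis. Hence
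\[
 R_Vz-\nabla\varpi=\chi\,(R_V\bar z-\nabla\bar\varpi)+\sum_{i=1}^4\chi^{(i)}f_i(x'),
\]
with $f_i\in L^2(\R^2)$ independent of $H$. The sum has $L^2$ norm $O(H^{-1/2})$, while $\|z\|_2\sim H^{1/2}\|\chi_0\|_2[Z]$. For large $H$ the quotient (\ref{eq_ratio}) is thus at most $C\epsilon$, with $Y_1=L^2$ if $s_1\le0$, and with $Y_1=H^{-1}$ if $s_1\le1$.

\medskip\noindent\textbf{Case 2.} Part (i) with $-3/2<a\le-1$.

The function $Z_0=\rho^{-\alpha}K_\alpha(\rho)$ solves $(\Delta+V\cdot\nabla-1)Z_0=0$ for $\rho>0$. At the origin $Z_0-Z_0(0)=O(\rho^{-a})$, with corresponding bounds for the derivatives. For $\rho<1$ replace $Z_0$ by $Z_0(0)+\psi_j(Z_0-Z_0(0))$. Since $a\le-1$, the error in the equation is $O(j^{-1/2})$ in $L^2(\R^2)$. Then cut off at a large radius $R$, and add a bump of height $O(R^{-2})$ on $R<\rho<2R$ to make the integral vanish. We obtain a radial $Z\in C_c^\infty(\R^2)$, constant near $0$, with
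\[
 \int_{\R^2}Z\,dx'=0,\qquad\|Z\|_2\ge\tfrac12\|Z_0\|_2,\qquad\|(\Delta+V\cdot\nabla-1)Z\|_2\le\epsilon .
\]
Let $\Omega(\rho)$ be smooth for $\rho>0$, equal to $\ln\rho$ near $0$, and zero for large $\rho$. Put
\begin{gather*}
 c=\frac{\mu Z(0)}{2+a},\qquad\Theta=-\frac1\rho\int_0^\rho Z(t)t\,dt\;e_\rho+c\,\Omega\rho e_\phi,\\
 z=\chi Ze_3+\chi'\Theta,\qquad\varpi=(c\mu-aZ(0))\chi'\Omega .
\end{gather*}
Then $z$ is divergence free with compact support, and $D(z)$ is bounded. Near the axis,
\[
 \Delta\Theta+D(\Theta)V=-Z(0)V+c\,\frac{\mu e_\rho+(2+a)e_\phi}\rho=(c\mu-aZ(0))\nabla\ln\rho .
\]
So the terms of size $1/\rho$ cancel, and
\[
 R_Vz-\nabla\varpi=\chi\,(\Delta+V\cdot\nabla-1)Z\,e_3+\sum_{i=1}^3\chi^{(i)}f_i(x'),\qquad f_i\in L^2(\R^2).
\]
As in Case 1, (\ref{eq_ratio}) is at most $C\epsilon$ for large $H$.

Here $z$ and $\varpi$ are not smooth, so we must check (\ref{eq_pair}) for their translates. Replace $\ln\rho$ by $\frac12\ln(\rho^2+n^{-2})$ in the definition of $\Omega$. This gives smooth $z_n,\varpi_n$ with $|D(z_n)|\le C$ and $|R_uz_n|+|\nabla\varpi_n|\le C/\rho\le C(1+|u|)$ on a fixed compact set. Since $|u||w|$ is locally integrable, we can use $\varphi(t)z_n$ in (\ref{weak}) and let $n\to\infty$. Letting $\varphi$ tend to $e^{-t}$ then gives (\ref{eq_pair}).

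In both cases the theorem follows from Lemma \ref{lemI_1}.
\qed

\medskip\noindent\emph{Proof of Corollary \ref{corA}}:
(i) Fix $\vartheta$ with $\max\{0,-a/2\}<\vartheta<1/2$, and let
\begin{equation}\label{eq_J}
 J(y)=\exp\int_0^y\frac{U_\theta(t)}{1-t^2}\,dt .
\end{equation}
For small $\delta$ we have $J(t)/J(y)\le C\big((1-t^2)/(1-y^2)\big)^\vartheta$ whenever $t$ lies between $0$ and $y$. By (\ref{ODE}), $JU_\phi'$ is constant. The constant is $O(\delta)$, since $|U_\phi-\mu|\le\delta$. So $|U_\phi'|\le C\delta(1-y^2)^{-\vartheta}$.

Let $W=U_\theta-ay$ and $Q=(1-y^2)W'+(2+a)yW+\frac12W^2$. By (\ref{ODE}), $|Q'''|\le C\delta(1-y^2)^{-1-\vartheta}$. Thus $Q$ differs from a quadratic polynomial by $O(\delta)$ in $C^1[-1,1]$. The integral of $Q$ against any fixed test function is $O(\delta)$, so the polynomial is $O(\delta)$ as well. Hence $W'(0)=O(\delta)$, and
\[
 (1-y^2)J^{-1}(JW')'=Q'-(2+a)W=O(\delta).
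\]
Integration gives $|W'|\le C\delta(1-y^2)^{-\vartheta}$. Therefore $|u-V^{a,\mu}|\le C\delta/\rho$. Also (\ref{eq_tan}) holds at the north pole, with exponent $1-2\vartheta$ and with $(U_\theta(1),U_\phi(1))$ in place of $(a,\mu)$. Now apply Theorem \ref{thmS} or Theorem \ref{thmI}.

(ii) The field is a solution by (\ref{ODE}). It satisfies (\ref{eq_tan}) with $a=0$, because $u^{c,\gamma}$ has at most logarithmic singularities. For small $(c,\gamma)$ we have $\|U_\theta\|_\infty\le C|(c,\gamma)|$ by \cite[Lemma 2.1]{LY}. Since $(0,\mu)\in\cS$ exactly when $\mu^2<48$, the claim follows from Theorem \ref{thmI} and part (i).

(iii) For $\gamma=\gamma^+(c)$ the function $U_\theta$ is real analytic at $y=-1$, and $U_\theta(-1)\ge2$; see \cite{LLY2} or \cite[Proposition 2.1]{Survey}. So (\ref{eq_tan}) holds at the south pole with $a=-U_\theta(-1)\le-2$ and $\mu=0$. For $\gamma=\gamma^-(c)$ the same is true at the north pole, with $a=U_\theta(1)\le-2$.
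\qed

\section{Proof of Theorem \ref{thmM}}\label{sec_M}

Write $U=U_\theta$, and let $J$ be given by (\ref{eq_J}). By (\ref{Ric}), $g=\sqrt J$ solves $2(1-y^2)g''=c_3g$, an equation with exponents $0$ and $1$ at $y=\pm1$. Since $U=2(1-y^2)g'/g$ vanishes at $\pm1$, we have $g(\pm1)>0$. So $J$ is bounded above and below, and $U/(1-y^2)$ and $U'$ grow at most logarithmically. Integrating (\ref{Ric}) gives
\begin{equation}\label{eq_yU}
 \int_{-1}^1yU\,dy=\frac{c_3}3-\frac18\int_{-1}^1U^2dy .
\end{equation}

For $z=\Omega\rho e_\phi$ with $\Omega=\Omega(\rho,x_3)$, we have
\[
 R_uz=(\cL\Omega-\Omega)\rho e_\phi,\qquad\cL:=\Delta+\frac2\rho\partial_\rho+u\cdot\nabla .
\]
We regard $\Omega$ as a function on $\R^4\times\R$ which is radial in the first factor. Then $\cL$ is the Laplacian of $\R^5$ plus a drift which lies in $L^p_{loc}(\R^5\setminus\{0\})$ for all $p<\infty$. In particular the maximum principle and $W^{2,p}$ estimates hold away from the origin.

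\begin{lem}\label{lemM_1}
For each $\sigma\in\R$ there are $\Lambda(\sigma)\in\R$ and a positive $h_\sigma(y)\in C^1(\mathbb S^4)$ such that $\Omega_\sigma=r^{-1-\sigma}h_\sigma$ satisfies $\cL\Omega_\sigma=-\Lambda(\sigma)r^{-2}\Omega_\sigma$. Moreover $\Lambda(0)>0$, and if $c_3\le-3$ then $\Lambda(\sigma)=0$ for some $\sigma\in(0,\frac12)$.
\end{lem}

\begin{proof}
We have $\cL(r^{-1-\sigma}h)=r^{-3-\sigma}\cL_\sigma h$, where
\[
 \cL_\sigma h=\frac J{1-y^2}\Big(\frac{(1-y^2)^2}Jh'\Big)'-(1+\sigma)(2-\sigma+U')h .
\]
This operator is symmetric for the measure $(1-y^2)J^{-1}dy$. Let $\Lambda(\sigma)$ be the lowest eigenvalue of $-\cL_\sigma$, and $h_\sigma$ a positive eigenfunction. Then $\Lambda$ is continuous. Since $\cL_0h=((1-y^2)h)''-(Uh)'$,
\[
 \Lambda(0)\int_{-1}^1h_0\,dy=2h_0(1)+2h_0(-1)>0 .
\]
By (\ref{eq_yU}), the quadratic form of $-\cL_{1/2}$ at $h=\sqrt J$ equals
\[
 \frac14\int_{-1}^1U^2dy+\frac32\int_{-1}^1\Big(\frac32+U'\Big)(1-y^2)\,dy=3+c_3-\frac18\int_{-1}^1U^2dy .
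\]
This is negative if $c_3\le-3$, and then $\Lambda(1/2)<0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmM}}:
Take $\sigma\in(0,\frac12)$ with $\Lambda(\sigma)=0$. Then $\Omega_\sigma$ is a supersolution of $(1-\cL)\Omega=0$, and so is $\Omega_2$ for large $r$. Since $r^{-1-\sigma}\le r^{-1}+r^{-3}$ and $\Lambda(0)>0$, the function $\Omega_\sigma-N\Omega_0$ is a subsolution for large $N$. It is positive near the origin and negative near infinity.

Solve $(1-\cL)\Omega=0$ in the annuli $1/j<r<j$, with boundary values $\Omega_\sigma$ on the inner sphere and $0$ on the outer one. By the maximum principle and interior estimates, a subsequence converges to a solution in $\R^5\setminus\{0\}$ with
\[
 \max\{0,\Omega_\sigma-N\Omega_0\}\le\Omega\le C\min\{r^{-1-\sigma},r^{-3}\}.
\]
The interior estimates also give $|\nabla\Omega|\le Cr^{-2-\sigma}$ for $r\le1$, and $|\nabla\Omega|\le Cr^{-3}$ for $r\ge1$. Because $\sigma<1/2$, the field $z=\Omega\rho e_\phi$ is a nonzero element of $H^1(\R^3)\cap L^2_\sigma$.

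We have $|u|\le C(|x||x'|)^{-1/2}$. The Hardy-type inequality of Li and Yan \cite[Theorem 1.3]{LY} gives
\[
 \int_{\R^3}\frac{|w|^2}{|x||x'|}\,dx\le C\|\nabla w\|_2^2 ,
\]
so $R_u$ is bounded from $H^1$ to $H^{-1}$. As $R_uz=0$ outside the axis, which has zero capacity, $R_uz=0$ in $H^{-1}(\R^3)$. Choose divergence free $z_j\in C_c^\infty(\R^3)$ which converge to $z$ in $H^1$. Since $u\in L^2_{loc}$, the $(z_j,R_uz_j)$ are dual pairs. They satisfy $\|z_j\|_2\to\|z\|_2>0$ and $\|R_uz_j\|_{H^{-1}}\to0$. The theorem follows from Lemma \ref{lemI_1}.
\qed

\end{document}
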